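\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\Lp}{\mathrm{L}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\cA}{\mathsf{A}}
\newcommand{\cB}{\mathsf{B}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\deq}{\stackrel{\mathrm{dist.}}{=}}
\newcommand{\Exp}{\operatorname{Exp}}

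\title[Consistency and the Busemann process]{Consistency of staircase environments \\ and the distribution of the Busemann process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In exponential last-passage percolation, a theorem of Bates, Emrah, Martin, Sepp\"al\"ainen, and Sorensen identifies the joint law of the Busemann functions in $d$ directions on a $k\times\ell$ grid with that of last-passage increments in a finite inhomogeneous environment. We give a short proof of the full theorem. An exchange of two finite columns, performed $d$ times, shows that the finite models are consistent as $k$ and $\ell$ grow. The classical description of a single Busemann function then forces their increments to converge in probability to the Busemann increments, and this determines the joint law. No theory of inhomogeneous Busemann functions is needed. The same exchange gives the permutation invariance theorem of those authors.
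\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Busemann functions and their joint law}

A Busemann function compares the passage times from two vertices to a target that recedes in a prescribed direction. Since the work of Newman \cite{New} and Hoffman \cite{Hof}, these limits have been a basic tool for studying infinite geodesics in random growth models. In last-passage percolation (LPP) with i.i.d.\ exponential weights, the law in one direction is classical: the increments along a down-right path are independent exponential variables \cite{CP,Sep}. Questions about exceptional directions require the joint law over several directions \cite{JRS}.

Fan and Sepp\"al\"ainen \cite{FS} found this joint law on a horizontal line by adapting the multiline construction of Ferrari and Martin \cite{FM}. Bates, Emrah, Martin, Sepp\"al\"ainen, and Sorensen \cite[Theorem 2.4]{BEMSS} then described it on any finite grid. Their description, stated below as Theorem \ref{T:Bus}, uses finitely many independent exponential weights on a staircase-shaped region with one terminal point for each direction.

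The proof in \cite{BEMSS} is the only earlier one known to us. It first establishes an invariance of inhomogeneous LPP under permutations of parameters. This is combined with monotonicity and with the theory of inhomogeneous Busemann functions \cite{EJS25} to bound the joint distribution function from both sides by that of so-called thin Busemann functions. The bounds are evaluated by a further induction, each step of which uses an inhomogeneous law of large numbers \cite{EJS21}, an exchange with a distant row, and a limit in which one weight becomes infinite. The permutation invariance has since been reproved and extended in \cite{Eng}.

\subsection{Consistency and convergence in probability}

Our argument starts from the finite model and has two steps.
\begin{itemize}\itemsep=3pt
\item Enlarging the staircase does not change the joint law of the increments in a fixed grid (Theorem \ref{T:Cons}). To see this, we move one column through the $d$ boundary columns and out of the model. Before each exchange, the moving column is one cell taller than its right neighbor. The weight in that cell has exactly the law needed to start the queue between the two columns in equilibrium. Each exchange is therefore an exact operation on finitely many variables.
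\item In a large staircase, the increments to any one terminal point are close in probability to the corresponding Busemann increments of the bulk weights. This assertion involves one direction only, and follows from the classical result. Convergence in probability of each component implies joint convergence, so the first step identifies the joint law.
\end{itemize}
The only result about LPP that we quote is the one-direction statement for i.i.d.\ weights, Proposition \ref{P:Bus}. It supplies the existence of the Busemann functions and, in essence, the case $d=1$. We use no inhomogeneous or thin Busemann functions, and no monotonicity or law of large numbers enters the passage from one direction to several.

\subsection{Related constructions}

The tools behind both steps have a history. The exchange of two columns is the usual queueing map, or discrete Pitman transform; see \cite[Section 2.3]{FS}. Its use for interchanging rates goes back to Tsoucas and Walrand's proof \cite{TW} of a theorem of Weber \cite{Web}. Versions of its passage-time invariance appear in \cite{NY,FS}, and its one-step Burke property is \cite[Lemma 4.1]{BCS}. In particular, Propositions \ref{P:Path}(a) and \ref{P:Burke} are finite counterparts of \cite[Propositions 4.1 and 4.2]{BEMSS}. We prove them directly.

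Moving one column through the others is a finite form of the multiline update in \cite{FM,FS}. In half-space models, permutations of parameters were used to construct stationary measures by Barraquand and Corwin \cite{BC}, and jointly stationary measures by Dauvergne and Zhang \cite{DZ}. Positive-temperature staircases occur in \cite{Cha,BLD} as stationary multi-path models. That each terminal point cuts out a stationary model is observed in \cite[Remark 2.8]{BEMSS}. Finally, our second step borrows the idea of the one force--one solution principle \cite{EKMS}: solutions that are functions of the same noise can be coupled in only one way. The contribution of this paper is to combine these ideas into a direct proof of Theorem \ref{T:Bus}.

\subsection{Organization of the paper}

Section \ref{S:Main} states the main theorem. Consistency is formulated in Section \ref{S:Cons} and proved in Section \ref{S:PfCons}. Section \ref{S:PfBus} deduces the main theorem. Appendix \ref{S:Inv}, which is not used elsewhere, derives the permutation invariance of \cite{BEMSS}.

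\subsection{Notation and conventions}

We write $[n]=\{1,\dots,n\}$, $[0]=\varnothing$, and $t_+=\max\{t,0\}$. For a sequence $(x_j)$, put $x_{[s,t]}=\sum_{j=s}^t x_j$, with empty sums equal to zero. Vertices $\bfu=(u_1,u_2)$ of $\Z^2$ are ordered coordinatewise, and $\bfe_1=(1,0)$, $\bfe_2=(0,1)$. The exponential law of rate $a>0$ is $\Exp\{a\}$. The letter $\w$ stands for arbitrary real weights, while $\omega,\eta,\xi$ stand for random ones.

\section{Main result for the Busemann process}\label{S:Main}

\subsection{Passage times and their increments}

For $\bfu\le\bfz$, let $\Lp_{\bfu,\bfz}[\w]$ be the largest total weight of a path from $\bfu$ to $\bfz$ with steps $\bfe_1$ and $\bfe_2$, both endpoints included. Whenever the terms are defined, set
\[
\I_{\bfu,\bfz}[\w]=\Lp_{\bfu,\bfz}[\w]-\Lp_{\bfu+\bfe_1,\bfz}[\w],\qquad
\J_{\bfu,\bfz}[\w]=\Lp_{\bfu,\bfz}[\w]-\Lp_{\bfu+\bfe_2,\bfz}[\w].
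\]
For $\bfz\ge(k,\ell)$, we collect the increments across all edges of $[k]\times[\ell]$ in the vector
\[
\nabla^{k,\ell}_{\bfz}[\w]=\bigl(\I_{\bfu,\bfz}[\w],\,\J_{\bfv,\bfz}[\w]:\ \bfu\in[k-1]\times[\ell],\ \bfv\in[k]\times[\ell-1]\bigr).
\]
If $\bfu+(1,1)\le\bfz$, then $\Lp_{\bfu,\bfz}=\w_\bfu+\max\{\Lp_{\bfu+\bfe_1,\bfz},\Lp_{\bfu+\bfe_2,\bfz}\}$, and hence
\begin{equation}\label{E:Rec}
\I_{\bfu,\bfz}=\w_\bfu+(\I_{\bfu+\bfe_2,\bfz}-\J_{\bfu+\bfe_1,\bfz})_+,\qquad
\J_{\bfu,\bfz}=\w_\bfu+(\J_{\bfu+\bfe_1,\bfz}-\I_{\bfu+\bfe_2,\bfz})_+.
\end{equation}
In particular, the increments determine the weight:
\begin{equation}\label{E:Min}
\w_\bfu=\min\{\I_{\bfu,\bfz},\J_{\bfu,\bfz}\}.
\end{equation}

\subsection{Joint distribution in several directions}

Let $\omega$ be i.i.d.\ $\Exp\{1\}$ weights on $\Z_{>0}^2$, and put $\zeta(r)=\sqrt r/(1+\sqrt r)$ for $r>0$. A down-right path is a lattice path with steps $\bfe_1$ and $-\bfe_2$.

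\begin{prop}[One direction; {\cite[Theorem 4.2]{Sep}}]\label{P:Bus}
Fix $r\in(0,\infty)$. There are random variables $\sI^r_\bfu\sim\Exp\{\zeta(r)\}$ and $\sJ^r_\bfu\sim\Exp\{1-\zeta(r)\}$, $\bfu\in\Z_{>0}^2$, with the following properties.
\begin{enumerate}[\normalfont (a)]
\item If $m_N,n_N\to\infty$ and $m_N/n_N\to r$, then almost surely
\[
\I_{\bfu,(m_N,n_N)}[\omega]\to\sI^r_\bfu\quad\text{and}\quad\J_{\bfu,(m_N,n_N)}[\omega]\to\sJ^r_\bfu.
\]
\item Attach $\sI^r_\bfu$ to the edge $\{\bfu,\bfu+\bfe_1\}$ and $\sJ^r_\bfu$ to the edge $\{\bfu,\bfu+\bfe_2\}$. Then the variables on the edges of any down-right path are independent.
\end{enumerate}
\end{prop}

These limits are the Busemann increments in direction $r$. By part (a), they satisfy \eqref{E:Rec} and \eqref{E:Min} with the weights $\omega$. Write
\[
\sB^{k,\ell}_r=\bigl(\sI^r_\bfu,\,\sJ^r_\bfv:\ \bfu\in[k-1]\times[\ell],\ \bfv\in[k]\times[\ell-1]\bigr).
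\]

Fix $d,k,\ell\in\Z_{>0}$ and directions $0<r_1<\dots<r_d<\infty$. Define
\begin{equation}\label{E:Par}
\begin{aligned}
a_i&=0\quad\text{for } i\in[k-1], &\qquad a_{k+p-1}&=-\zeta(r_p)\quad\text{for } p\in[d],\\
b_j&=1\quad\text{for } j\in[\ell-1], &\qquad b_{\ell+d-p}&=\zeta(r_p)\quad\text{for } p\in[d].
\end{aligned}
\end{equation}
Let $\eta$ be independent weights on $[k+d-1]\times[\ell+d-1]$, with $\eta_{(i,j)}\sim\Exp\{a_i+b_j\}$ if $a_i+b_j>0$ and $\eta_{(i,j)}=0$ otherwise. The terminal points are
\begin{equation}\label{E:z}
\bfz_p=(k+p-1,\ \ell+d-p),\qquad p\in[d].
\end{equation}

\begin{thm}[Several directions; {\cite[Theorem 2.4]{BEMSS}}]\label{T:Bus}
For all $d,k,\ell$ and $r_1<\dots<r_d$ as above,
\[
\bigl(\sB^{k,\ell}_{r_p}\bigr)_{p\in[d]}\deq\bigl(\nabla^{k,\ell}_{\bfz_p}[\eta]\bigr)_{p\in[d]}.
\]
\end{thm}

\section{Consistency of staircase environments}\label{S:Cons}

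It is useful to allow general values in place of the zeros and ones in \eqref{E:Par}. Take real \emph{boundary parameters} $\zeta_1<\dots<\zeta_d$ and \emph{bulk parameters}
\[
a_1,\dots,a_{k-1}>-\zeta_1,\qquad b_1,\dots,b_{\ell-1}>\zeta_d.
\]
Extend these sequences by $a_{k+p-1}=-\zeta_p$ and $b_{\ell+d-p}=\zeta_p$ for $p\in[d]$. On the grid $[k+d-1]\times[\ell+d-1]$, we then have $a_i+b_j>0$ exactly when $i+j<k+\ell+d-1$. A \emph{staircase of size $(k,\ell)$} consists of independent $\Exp\{a_i+b_j\}$ weights at these vertices and zero weights on the rest of the grid. Its terminal points are given by \eqref{E:z}. The environment of Theorem \ref{T:Bus} is the staircase with bulk parameters $a_i=0$, $b_j=1$ and boundary parameters $\zeta_p=\zeta(r_p)$.

\begin{thm}[Consistency]\label{T:Cons}
Let $\eta$ and $\wh\eta$ be staircases of sizes $(k,\ell)\le(\wh k,\wh\ell)$, with terminal points $\bfz_p$ and $\wh\bfz_p$. Suppose they have the same boundary parameters, and the same bulk parameters $a_i$ for $i<k$ and $b_j$ for $j<\ell$. Then
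\[
\bigl(\nabla^{k,\ell}_{\wh\bfz_p}[\wh\eta]\bigr)_{p\in[d]}\deq\bigl(\nabla^{k,\ell}_{\bfz_p}[\eta]\bigr)_{p\in[d]}.
\]
\end{thm}

\section{Proof of consistency}\label{S:PfCons}

Let $\w$ be weights on a grid $[m]\times[n]$ that contains $\bfz=(c,h)$ and $\bfz+\bfe_1$. Write
\[
q_h=\w_\bfz,\qquad x_j=\w_{(c,j)},\qquad y_j=\w_{(c+1,j)}\qquad\text{for } j\in[h-1].
\]
For $j=h-1,\dots,1$ in turn, define
\begin{equation}\label{E:Ex}
\begin{gathered}
U_j=(y_j-q_{j+1})_+,\qquad V_j=(q_{j+1}-y_j)_+,\\
q_j=x_j+V_j,\qquad x^*_j=x_j+U_j,\qquad y^*_j=y_j-U_j.
\end{gathered}
\end{equation}
The \emph{exchange at $\bfz$} replaces each $x_j$ by $x_j^*$, each $y_j$ by $y_j^*$, and $\w_\bfz$ by $0$. All other weights stay the same. Call the result $\w^*$.

We need two properties of this operation. The first is deterministic.

\begin{prop}\label{P:Path}
The exchange at $\bfz=(c,h)$ acts on passage times as follows.
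\begin{enumerate}[\normalfont (a)]
\item If $\bfu\le\bfv$, $u_1\le c<v_1$, and $v_2<h$, then $\Lp_{\bfu,\bfv}[\w]=\Lp_{\bfu,\bfv}[\w^*]$.
\item If $\bfu\le\bfz$ and $\w_{\bfz+\bfe_1}=0$, then $\Lp_{\bfu,\bfz+\bfe_1}[\w]=\Lp_{\bfu,\bfz}[\w^*]+\w_\bfz$.
\end{enumerate}
\end{prop}

\begin{prop}\label{P:Burke}
Suppose the weights are independent and, for some $\alpha,\beta_1,\dots,\beta_{h-1}>0$,
\[
q_h\sim\Exp\{\alpha\},\qquad x_j\sim\Exp\{\alpha+\beta_j\},\qquad y_j\sim\Exp\{\beta_j\}.
\]
Then the weights after the exchange are independent, with $x_j^*\sim\Exp\{\beta_j\}$ and $y_j^*\sim\Exp\{\alpha+\beta_j\}$.
\end{prop}

Before verifying these facts, we show how they yield consistency. Figure \ref{F:Sweep} displays a small case.

\begin{figure}[ht]
\centering
\footnotesize
\setlength{\arraycolsep}{3pt}
\renewcommand{\arraystretch}{1.6}
\[
\begin{array}{|c|c|c|}\hline
\boxed{a+\zeta_1}&\circ&\circ\\\hline
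a+\zeta_2&\zeta_2-\zeta_1&\circ\\\hline
a+b_1&b_1-\zeta_1&b_1-\zeta_2\\\hline
\end{array}
\ \to\
\begin{array}{|c|c|c|}\hline
\circ&\circ&\circ\\\hline
\zeta_2-\zeta_1&\boxed{a+\zeta_2}&\circ\\\hline
b_1-\zeta_1&a+b_1&b_1-\zeta_2\\\hline
\end{array}
\ \to\
\begin{array}{|c|c|c|}\hline
\circ&\circ&\circ\\\hline
\zeta_2-\zeta_1&\circ&\circ\\\hline
b_1-\zeta_1&b_1-\zeta_2&a+b_1\\\hline
\end{array}
\]
\caption{\small The rates in columns $k,k+1,k+2$ of $\eta^0,\eta^1,\eta^2$ when $d=\ell=2$. A circle is a zero weight, and a box marks the site of the next exchange. Deleting the last column of $\eta^2$ leaves the smaller staircase.}
\label{F:Sweep}
\end{figure}

\begin{proof}[Proof of Theorem \ref{T:Cons}]
We may reduce the size by one column or one row at a time. The transpose of a staircase is a staircase with boundary parameters $-\zeta_d<\dots<-\zeta_1$, whose terminal points are listed in the opposite order. It therefore suffices to treat $(\wh k,\wh\ell)=(k+1,\ell)$. In this case the two staircases share all row parameters $b_j$, and
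\[
\bfz_p=(k+p-1,h_p),\qquad \wh\bfz_p=\bfz_p+\bfe_1,\qquad\text{where } h_p=\ell+d-p.
\]
Let $a>-\zeta_1$ be the parameter of column $k$ in $\wh\eta$. Put $\eta^0=\wh\eta$, and for $p=1,\dots,d$ obtain $\eta^p$ from $\eta^{p-1}$ by the exchange at $\bfz_p$.

We first follow the law of the weights. Consider two kinds of columns:
\begin{itemize}
\item type $\cA_p$ has $\Exp\{a+b_j\}$ weights in rows $j\le h_p$ and zeros elsewhere;
\item type $\cB_p$ has $\Exp\{b_j-\zeta_p\}$ weights in rows $j<h_p$ and zeros elsewhere.
\end{itemize}
We claim that the weights of $\eta^p$ are independent and that its columns $k,\dots,k+d$ have types
\[
\cB_1,\dots,\cB_p,\ \cA_{p+1},\ \cB_{p+1},\dots,\cB_d.
\]
For $p=0$ this is the definition of $\wh\eta$. If it holds for $p-1$, then the exchange at $\bfz_p$ acts on a pair of columns of types $\cA_p,\cB_p$. Since $b_{h_p}=\zeta_p$, the weight at $\bfz_p$ has rate $a+\zeta_p$. Proposition \ref{P:Burke} applies with $\alpha=a+\zeta_p$ and $\beta_j=b_j-\zeta_p$, and turns this pair into one of types $\cB_p,\cA_{p+1}$. The claim follows. Columns $1,\dots,k-1$ are never changed, so $\eta^d$ with its last column deleted has the law of $\eta$.

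Next we follow the passage times. For $p\in[d]$ and $\bfu\in[k]\times[\ell]$,
\[
\Lp_{\bfu,\wh\bfz_p}[\eta^0]
=\Lp_{\bfu,\wh\bfz_p}[\eta^{p-1}]
=\Lp_{\bfu,\bfz_p}[\eta^{p}]+\eta^{p-1}_{\bfz_p}
=\Lp_{\bfu,\bfz_p}[\eta^{d}]+\eta^{p-1}_{\bfz_p}.
\]
The first equality is Proposition \ref{P:Path}(a), which applies at $\bfz_t$ for each $t<p$ because $u_1\le k+t-1<k+p$ and $h_p<h_t$. The second is Proposition \ref{P:Path}(b). The third holds because the later exchanges act strictly to the right of $\bfz_p$. The term $\eta^{p-1}_{\bfz_p}$ does not depend on $\bfu$ and cancels from the increments. Thus $\nabla^{k,\ell}_{\wh\bfz_p}[\wh\eta]=\nabla^{k,\ell}_{\bfz_p}[\eta^d]$ for all $p$ simultaneously, which proves the theorem.
\end{proof}

\subsection{Path identities and proof of Proposition \ref{P:Path}}

\begin{proof}[Proof of part \textup{(a)}]
A path from $\bfu$ to $\bfv$ meets columns $c$ and $c+1$ in a segment from some $(c,s)$ to some $(c+1,t)$, where $s\le t<h$. The other columns are unchanged, so we may assume $\bfu=(c,s)$ and $\bfv=(c+1,t)$. The path that changes column in row $j\in\{s,\dots,t\}$ has weight $K_j=x_{[s,j]}+y_{[j,t]}$ before the exchange and $K_j^*=K_j+U_{[s,j]}-U_{[j,t]}$ after it. By \eqref{E:Ex}, for $s\le j<t$,
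\[
K_{j+1}-K_j=x_{j+1}-y_j=(q_{j+1}-y_j)-V_{j+1}=V_j-U_j-V_{j+1}.
\]
Hence there is a number $C$, not depending on $j$, such that
\[
K_j=C-V_j-U_{[s,j-1]}\qquad\text{and}\qquad K_j^*=C-V_j-U_{[j+1,t]}.
\]
If $U_s=\dots=U_t=0$, the two sequences coincide. Otherwise both have maximum $C$. Indeed, $U_j>0$ forces $V_j=0$, so $K_j=C$ at the first $j\in\{s,\dots,t\}$ with $U_j>0$, and $K^*_j=C$ at the last.
\end{proof}

\begin{proof}[Proof of part \textup{(b)}]
Splitting paths at their first vertex in column $c$, we may assume $\bfu=(c,j)$ with $j\le h$. Then $\Lp_{\bfu,\bfz}[\w^*]=x^*_{[j,h-1]}$, so it is enough to prove
\begin{equation}\label{E:Top}
\Lp_{(c,j),\bfz+\bfe_1}[\w]=q_j+y_{[j,h-1]}=x^*_{[j,h-1]}+q_h.
\end{equation}
For $j=h$, all three expressions equal $q_h$. If \eqref{E:Top} holds for $j+1$, the two choices of first step give
\[
\Lp_{(c,j),\bfz+\bfe_1}[\w]=x_j+\max\{q_{j+1},y_j\}+y_{[j+1,h-1]}.
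\]
By \eqref{E:Ex}, $x_j+\max\{q_{j+1},y_j\}=q_j+y_j=x_j^*+q_{j+1}$. This gives \eqref{E:Top} for $j$.
\end{proof}

\subsection{The Burke property and proof of Proposition \ref{P:Burke}}

\begin{proof}
Suppose $q_{j+1},y_j,x_j$ are independent exponentials of rates $\alpha,\beta_j,\alpha+\beta_j$. By the memoryless property, $y_j^*=\min\{q_{j+1},y_j\}$ is $\Exp\{\alpha+\beta_j\}$ and is independent of $y_j-q_{j+1}$. Thus $x_j$ and $y_j^*$ are i.i.d., and this pair is independent of $(U_j,V_j)$. Interchanging $x_j$ and $y_j^*$ gives
\[
(q_j,\,x_j^*,\,y_j^*)=(x_j+V_j,\ x_j+U_j,\ y_j^*)\deq(y_j^*+V_j,\ y_j^*+U_j,\ x_j)=(q_{j+1},\,y_j,\,x_j).
\]
Step $j$ of \eqref{E:Ex} therefore replaces three members of an independent family by three independent functions of them. The family stays independent, $x_j^*$ and $y_j^*$ have the asserted laws, and $q_j\sim\Exp\{\alpha\}$ is ready for the next step. Apply this for $j=h-1,\dots,1$ and discard $q_1$.
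\end{proof}

\section{Proof of Theorem \ref{T:Bus}}\label{S:PfBus}

For $N\ge2$, let $\eta^{(N)}$ be the staircase of size $(N,N)$ with bulk parameters $a_i=0$, $b_j=1$ and boundary parameters $\zeta_p=\zeta(r_p)$. Denote its terminal points by $\bfz_p^N$. Its weights on $[N-1]^2$ are i.i.d.\ $\Exp\{1\}$, so we can construct all these environments on one probability space with
\begin{equation}\label{E:Coup}
\eta^{(N)}=\omega\quad\text{on } [N-1]^2.
\end{equation}

\subsection{One terminal point}

\begin{lem}\label{L:One}
For each $p\in[d]$,
\[
\bigl(\nabla^{N,N}_{\bfz_p^N}[\eta^{(N)}],\ \omega|_{[N-1]^2}\bigr)\deq\bigl(\sB^{N,N}_{r_p},\ \omega|_{[N-1]^2}\bigr).
\]
\end{lem}

\begin{proof}
By \eqref{E:Min} and \eqref{E:Coup}, the second component is the same function of the first on both sides. We only need to compare the first components.

Define $\xi$ on $[N]^2$ by $\xi=\omega$ on $[N-1]^2$, $\xi_{(N,N)}=0$, and
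\[
\xi_{(i,N)}=\sI^{r_p}_{(i,N)},\qquad \xi_{(N,j)}=\sJ^{r_p}_{(N,j)}\qquad\text{for } i,j\in[N-1].
\]
The vectors $\sB^{N,N}_{r_p}$ and $\nabla^{N,N}_{(N,N)}[\xi]$ agree on the top and right sides of the grid, and both satisfy the recursion \eqref{E:Rec} on $[N-1]^2$. Hence they are equal. The weights of $\xi$ on those two sides are functions of $\omega$ outside $[N-1]^2$, and the two sides form a down-right path. By Proposition \ref{P:Bus}, $\xi$ is therefore a staircase of size $(N,N)$ with bulk parameters $a_i=0$, $b_j=1$ and the single boundary parameter $\zeta_p$.

The restriction of $\eta^{(N)}$ to the vertices $\bfu\le\bfz_p^N$ is also a staircase with the single boundary parameter $\zeta_p$. Its size is $\bfz_p^N\ge(N,N)$, and its bulk parameters are
\[
(0,\dots,0,-\zeta_1,\dots,-\zeta_{p-1})\qquad\text{and}\qquad(1,\dots,1,\zeta_d,\dots,\zeta_{p+1}),
\]
with $N-1$ zeros and $N-1$ ones. The entries exceed $-\zeta_p$ and $\zeta_p$, respectively, as required. Theorem \ref{T:Cons} with one boundary parameter now gives
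\[
\nabla^{N,N}_{\bfz_p^N}[\eta^{(N)}]\deq\nabla^{N,N}_{(N,N)}[\xi]=\sB^{N,N}_{r_p}.\qedhere
\]
\end{proof}

\subsection{All terminal points together}

\begin{proof}[Proof of Theorem \ref{T:Bus}]
Let $\bfv_p^N=\bigl(\lfloor Nr_p/(1+r_p)\rfloor,\lfloor N/(1+r_p)\rfloor\bigr)$. For large $N$ we have $(k,\ell)\le\bfv_p^N\le(N-1,N-1)$ for every $p$. Set
\[
X_p^N=\nabla^{k,\ell}_{\bfz_p^N}[\eta^{(N)}]\qquad\text{and}\qquad Y_p^N=\nabla^{k,\ell}_{\bfv_p^N}[\omega].
\]
By Proposition \ref{P:Bus}(a), $Y_p^N\to\sB^{k,\ell}_{r_p}$ almost surely. Since $Y_p^N$ is a function of $\omega|_{[N-1]^2}$, Lemma \ref{L:One} gives
\[
X_p^N-Y_p^N\deq\sB^{k,\ell}_{r_p}-Y_p^N.
\]
The right side tends to zero in probability, and so the left side does too. Thus $X_p^N\to\sB^{k,\ell}_{r_p}$ in probability for each $p$, and consequently
\[
(X_p^N)_{p\in[d]}\longrightarrow\bigl(\sB^{k,\ell}_{r_p}\bigr)_{p\in[d]}\quad\text{in probability}.
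\]
By Theorem \ref{T:Cons}, the vector on the left has the law of $\bigl(\nabla^{k,\ell}_{\bfz_p}[\eta]\bigr)_{p\in[d]}$ for all large $N$. Its limit has the same law.
\end{proof}

\appendix

\section{Permutation invariance}\label{S:Inv}

The other principal result of \cite{BEMSS} also follows from the finite exchange. The reduction to adjacent transpositions below is the one used there.

For real sequences $\bfa=(a_i)_{i\in\Z}$ and $\bfb=(b_j)_{j\in\Z}$ with all $a_i+b_j>0$, let $\omega^{\bfa,\bfb}$ be independent $\Exp\{a_i+b_j\}$ weights on $\Z^2$. Let $\sigma,\tau$ be permutations of $\Z$ that move finitely many points. Denote by $\sU_{\sigma,\tau}$ the set of pairs $\bfu\le\bfv$ such that $\sigma$ preserves each of the sets $\Z_{<u_1}$ and $\Z_{>v_1}$, and $\tau$ preserves each of $\Z_{<u_2}$ and $\Z_{>v_2}$.

\begin{thm}[{\cite[Theorem 3.1]{BEMSS}}]
In this setting,
\[
\bigl(\Lp_{\bfu,\bfv}[\omega^{\bfa,\bfb}]:(\bfu,\bfv)\in\sU_{\sigma,\tau}\bigr)\deq\bigl(\Lp_{\bfu,\bfv}[\omega^{\bfa\circ\sigma,\bfb\circ\tau}]:(\bfu,\bfv)\in\sU_{\sigma,\tau}\bigr).
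\]
\end{thm}

\begin{proof}
Call $c$ a cut if $\sigma$ preserves $\Z_{\le c}$. Since $\sigma$ permutes each block between successive cuts, it is a product of transpositions $(c,c+1)$ with $c$ not a cut. For $(\bfu,\bfv)\in\sU_{\sigma,\tau}$, both $u_1-1$ and $v_1$ are cuts. Hence $\{u_1,\dots,v_1\}$ contains both or neither of such $c$ and $c+1$. The same reasoning applies to $\tau$. By symmetry, it suffices to show that interchanging $a_c$ and $a_{c+1}$ preserves the joint law of finitely many passage times, each spanning both or neither of these columns.

We may assume $a_c>a_{c+1}$, since equality is trivial and otherwise the two environments can trade roles. After a translation, $c\ge1$ and all the endpoints lie in $[h-1]^2$ for some $h>c$. Replace the weight at $(c,h)$ by an independent $\Exp\{a_c-a_{c+1}\}$ variable, which affects none of the passage times. Now perform the exchange at $(c,h)$. The passage times are unchanged by Proposition \ref{P:Path}(a). By Proposition \ref{P:Burke} with $\beta_j=a_{c+1}+b_j$, the new weights in rows $1,\dots,h-1$ are independent exponentials with $a_c$ and $a_{c+1}$ interchanged.
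\end{proof}

\begin{thebibliography}{99}

\bibitem{BCS} M.~Bal\'azs, E.~Cator, and T.~Sepp\"al\"ainen. Cube root fluctuations for the corner growth model associated to the exclusion process. \emph{Electron. J. Probab.} 11, 2006.

\bibitem{BC} G.~Barraquand and I.~Corwin. Stationary measures for the log-gamma polymer and KPZ equation in half-space. \emph{Ann. Probab.} 51, 2023. arXiv:2203.11037.

\bibitem{BLD} G.~Barraquand and P.~Le~Doussal. A stationary model of non-intersecting directed polymers. \emph{J. Phys. A} 56, 2023. arXiv:2205.08023.

\bibitem{BEMSS} E.~Bates, E.~Emrah, J.~Martin, T.~Sepp\"al\"ainen, and E.~Sorensen. Permutation invariance in last-passage percolation and the distribution of the Busemann process. \emph{Probab. Theory Related Fields}, 2026. doi:10.1007/s00440-026-01516-7. arXiv:2506.12641.

\bibitem{CP} E.~Cator and L.~P.~R.~Pimentel. Busemann functions and the speed of a second class particle in the rarefaction fan. \emph{Ann. Probab.} 41, 2013.

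\bibitem{Cha} H.~Chaumont. \emph{Some results on lattice directed polymer models}. PhD thesis, University of Wisconsin--Madison, 2018.

\bibitem{DZ} D.~Dauvergne and L.~Zhang. The directed landscape in half-space. Preprint, 2026. arXiv:2604.10020.

\bibitem{EKMS} W.~E, K.~Khanin, A.~Mazel, and Ya.~Sinai. Invariant measures for Burgers equation with stochastic forcing. \emph{Ann. of Math.} 151, 2000.

\bibitem{EJS21} E.~Emrah, C.~Janjigian, and T.~Sepp\"al\"ainen. Flats, spikes and crevices: the evolving shape of the inhomogeneous corner growth model. \emph{Electron. J. Probab.} 26, 2021.

\bibitem{EJS25} E.~Emrah, C.~Janjigian, and T.~Sepp\"al\"ainen. Anomalous geodesics in the inhomogeneous corner growth model. 2025.

\bibitem{Eng} E.~R.~Engel, B.~J.~Kra-Caskey, O.~Lazorenko, C.~H.~Maia de Oliveira, E.~Sorensen, I.~Wong, R.~Xu, and X.~Zhang. The discrete periodic Pitman transform: invariances, braid relations, and Burke properties. Preprint, 2025. arXiv:2508.05603.

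\bibitem{FS} W.-T.~Fan and T.~Sepp\"al\"ainen. Joint distribution of Busemann functions in the exactly solvable corner growth model. \emph{Probab. Math. Phys.} 1, 2020. arXiv:1808.09069.

\bibitem{FM} P.~A.~Ferrari and J.~B.~Martin. Stationary distributions of multi-type totally asymmetric exclusion processes. \emph{Ann. Probab.} 35, 2007.

\bibitem{Hof} C.~Hoffman. Geodesics in first passage percolation. \emph{Ann. Appl. Probab.} 18, 2008.

\bibitem{JRS} C.~Janjigian, F.~Rassoul-Agha, and T.~Sepp\"al\"ainen. Geometry of geodesics through Busemann measures in directed last-passage percolation. \emph{J. Eur. Math. Soc.} 25, 2023.

\bibitem{New} C.~M.~Newman. A surface view of first-passage percolation. In \emph{Proceedings of the International Congress of Mathematicians (Z\"urich, 1994)}. Birkh\"auser, 1995.

\bibitem{NY} M.~Noumi and Y.~Yamada. Tropical Robinson--Schensted--Knuth correspondence and birational Weyl group actions. \emph{Adv. Stud. Pure Math.} 40, 2004.

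\bibitem{Sep} T.~Sepp\"al\"ainen. The corner growth model with exponential weights. In \emph{Random Growth Models}, Proc. Sympos. Appl. Math. 75. Amer. Math. Soc., 2018. See also arXiv:1709.05771.

\bibitem{TW} P.~Tsoucas and J.~Walrand. On the interchangeability and stochastic ordering of $\cdot/M/1$ queues in tandem. \emph{Adv. in Appl. Probab.} 19, 1987.

\bibitem{Web} R.~R.~Weber. The interchangeability of $\cdot/M/1$ queues in series. \emph{J. Appl. Probab.} 16, 1979.

\end{thebibliography}

\end{document}
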